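\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Lint}{\Lambda_{\rm int}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\diag}{\operatorname{diag}}
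\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Gaussian windows and the index gap]{Gaussian Gabor windows, the symplectic index gap,\\ and covering systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 14K25, 11B25}
\keywords{Gabor frame, multivariate Gaussian, Zak transform, theta divisor, symplectic index gap, covering system}

\begin{document}

\begin{abstract}
In one variable, a Gaussian generates a Gabor frame over a lattice exactly when the covolume is less than one. We give a necessary and sufficient condition, in every dimension, for all lattices that contain a symplectically unimodular lattice of a complex hyperplane. From it we deduce that Gaussians attain the sharp Balian--Low threshold for an infinite family of symplectically rational lattices in each dimension. For example, for coprime $p,q$, the lattice $(p/q)\Z\times\Z^{2d-1}$ carries a Gaussian frame if and only if $q-p\ge d$.

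For an explicit family of separable lattices, the critical covolume of the standard Gaussian is the least density of integers left uncovered by a system of congruences. As a consequence, deciding whether the standard Gaussian generates a frame over a given rational lattice is coNP-hard.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction and framework}

\section{Background and main results}

\subsection{Motivation}

The frame property of the univariate Gaussian was determined in 1992 by Lyubarskii, Seip, and Wallst\'en \cite{Lyu,Seip,SW}, and it depends on density alone. In several variables density is no longer decisive. Finding the lattices over which a Gaussian generates a frame is a central open problem of multivariate Gabor analysis \cite{GL,LW,PR}.

Recent work shows that some lattices of covolume less than one admit no well-localized frame window of any shape \cite{DLT}, and identifies all of them \cite{CP}. This leaves two questions about Gaussians. If a lattice admits a well-localized window, does it admit a Gaussian one? And what determines the frame property when the Gaussian is prescribed? We answer each question for a class of lattices in every dimension, and we show that the second is computationally hard in general.

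\subsection{Gabor frames and Gaussian windows}

For $(x,\xi)\in\R^{2d}$ put $\pi(x,\xi)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$. Given a discrete set $\Lambda\subset\R^{2d}$, the system $\G(g,\Lambda)=\{\pi(z)g:z\in\Lambda\}$ is a \emph{frame} if, for some $0<A\le B<\infty$,
\[
 A\|f\|_2^2\le\sum_{z\in\Lambda}|\ip{f}{\pi(z)g}|^2\le B\|f\|_2^2,
 \qquad f\in L^2(\R^d).
\]
All lattices have full rank in their ambient space.

Let $\HH_d$ be the Siegel space of symmetric complex $d\times d$ matrices with positive definite imaginary part. A \emph{Gaussian} is a function
\[
 g_\Omega(t)=e^{\pi i\,t\cdot\Omega t},\qquad \Omega\in\HH_d.
\]
The \emph{standard Gaussian} is $\varphi_d(t)=e^{-\pi|t|^2}$, and $\varphi=\varphi_1$. The symplectic form is $\sigma((x,\xi),(y,\eta))=x\cdot\eta-\xi\cdot y$.

\subsection{An exact frame criterion}\label{ss:criterion}

Throughout, $d=m+1\ge2$. We write $\R^{2d}=\R^2\times\R^{2m}$, where the first factor holds the first time coordinate and the first frequency coordinate. Consider a lattice with
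\begin{equation}\label{eq:class}
 \{0\}\times\Z^{2m}\subset\Lambda .
\end{equation}
Since $\Lambda$ meets $\{0\}\times\R^{2m}$ in a lattice of that subspace, its projection $\Gamma$ to $\R^2$ is a lattice. Put
\[
 \alpha=\covol(\Gamma),\qquad
 G=\{w:(0,w)\in\Lambda\}/\Z^{2m},\qquad X=\T^{2m}/G ,
\]
where $\T=\R/\Z$. The group $G$ is finite. Sending $\lambda$ to the class of any $w$ with $(\lambda,w)\in\Lambda$ defines a homomorphism $\vartheta:\Gamma\to X$. Let $K$ be the closure of its image, and let $\mu_K$ be the Haar probability measure of $K$.

For a nonzero Schwartz function $\psi\in\Sch(\R^m)$, the Zak transform
\[
 Z\psi(u,\eta)=\sum_{k\in\Z^m}\psi(u-k)e^{2\pi ik\cdot\eta}
\]
has continuous $\Z^{2m}$-periodic modulus. Hence
\[
 W(x)=\sum_{\gamma\in G}|Z\psi(x-\gamma)|^2
\]
is a continuous function on $X$. Define
\begin{equation}\label{eq:rho}
 \rho=\min_{x\in X}\ \mu_K\{\kappa\in K:W(x-\kappa)>0\}.
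\end{equation}
By Fatou's lemma the measure in \eqref{eq:rho} is lower semicontinuous in $x$, so the minimum is attained.

\begin{theorem}\label{thm:criterion}
Let $\Lambda$ satisfy \eqref{eq:class} and let $0\ne\psi\in\Sch(\R^m)$. Then $\G(\varphi\otimes\psi,\Lambda)$ is a frame if and only if $\alpha<\rho$.
\end{theorem}

\begin{remark}
Identify $\R^{2d}$ with $\C^d$. Suppose that $\Lambda$ contains a lattice $L$ of a complex hyperplane $H$, and that $\sigma$ is integral and unimodular on $L$. A unitary map moves $H$ to $\{0\}\times\C^m$ and fixes $\varphi_d$ up to a scalar. A symplectic map of $H$ then moves $L$ to $\Z^{2m}$ and replaces $\varphi_d$ by a multiple of $\varphi\otimes g_\Omega$ for some $\Omega\in\HH_m$. Thus Theorem~\ref{thm:criterion} decides whether $\G(\varphi_d,\Lambda)$ is a frame. If $\Lambda\cap H=L$, then $\alpha=\covol(\Lambda)$, and $1-\rho$ is the largest proportion of $K$ that lies on a translate of the theta divisor of $H/L$.
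\end{remark}

\subsection{Gaussians and the symplectic index gap}

The adjoint lattice is $\Lambda^\circ=\{z:\sigma(z,\Lambda)\subset\Z\}$, and $\Lint=\Lambda\cap\Lambda^\circ$. The lattice $\Lambda$ is \emph{symplectically rational} if $\Lint$ has finite index in it. In that case there are finite abelian groups $\cA$ and $\cB$, unique up to isomorphism, with
\begin{equation}\label{eq:groups}
 \Lambda/\Lint\cong\cA\times\cA,\qquad
 \Lambda^\circ/\Lint\cong\cB\times\cB;
\end{equation}
see Lemma~\ref{lem:invariants}. We write
\[
 N=|\cA|,\qquad R=|\cB|,\qquad \Delta(\Lambda)=N-R .
\]
Then $\covol(\Lambda)=R/N$. The integer $\Delta(\Lambda)$ is the \emph{symplectic index gap} of Caragea and Pfander \cite{CP}. They prove that $\Delta(\Lambda)\ge d$ characterizes the symplectically rational lattices with a frame window in the Feichtinger algebra $S_0(\R^d)\supset\Sch(\R^d)$. The next theorem shows that Gaussians reach this threshold.

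\begin{theorem}\label{thm:gap}
Let $d\ge2$ and let $\Lambda\subset\R^{2d}$ be symplectically rational. Suppose that $\cB$ is cyclic and that $\cA\cong\Z/a\times\Z/a'$ with $a\mid a'$. If $a$ is even, suppose also that $\Delta(\Lambda)\ne d$. Then the following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\G(g_\Omega,\Lambda)$ is a frame for every $\Omega$ outside a proper closed complex analytic subset of $\HH_d$.
\item $\G(g_\Omega,\Lambda)$ is a frame for some $\Omega\in\HH_d$.
\item $\G(g,\Lambda)$ is a frame for some $g\in S_0(\R^d)$.
\item $\Delta(\Lambda)\ge d$.
\end{enumerate}
When they hold, $e^{-\pi t\cdot Yt}$ is a frame window for almost every real positive definite matrix $Y$.
\end{theorem}

\begin{corollary}\label{cor:gap}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For coprime positive integers $p,q$, the lattice $(p/q)\Z\times\Z^{2d-1}$ carries a Gaussian frame if and only if $q-p\ge d$.
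\item Let $\Lambda$ be symplectically rational, with $R$ squarefree and with $N$ cubefree and not divisible by $4$. Then $\Lambda$ carries a Gaussian frame if and only if $N-R\ge d$.
\end{enumerate}
\end{corollary}

\begin{examples}\label{ex:gap}
For a diagonal matrix $D$, let $\Lambda_D=D\Z^d\times\Z^d$, with the time coordinates listed first.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $D=\diag(24/29,1,\dots,1)$, a Gaussian frame exists exactly when $d\le5$.
\item For $D=\diag(1/3,1/3,6)$ we have $\cA=(\Z/3)^2$, $\cB=\Z/6$, and $\Delta=3=d$. Almost every Gaussian generates a frame, although one planar factor has covolume $6$.
\item For $D=\diag(1/2,1/2,1)$ we have $a=2$ and $\Delta=3=d$. No Gaussian generates a frame, by Proposition~\ref{prop:parity}. So the hypothesis for even $a$ cannot simply be deleted.
\end{enumerate}
\end{examples}

\subsection{The standard Gaussian and covering systems}

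For positive integers $n_1,\dots,n_r$, with repetitions allowed, let
\[
 u(n_1,\dots,n_r)=\min_{s_1,\dots,s_r\in\Z}\
 \operatorname{dens}\Bigl(\Z\setminus\bigcup_{i=1}^r(s_i+n_i\Z)\Bigr),
\]
where $\operatorname{dens}$ is natural density. For the empty list put $u=1$. Thus $u=0$ means that the $n_i$ are the moduli of a covering system. For $\alpha>0$ and $\theta\in\R^m$, define the separable lattice
\[
 \Lambda_{\alpha,\theta}=L_{\alpha,\theta}\times\Z^d,\qquad
 L_{\alpha,\theta}=\Z(\alpha,\theta_1,\dots,\theta_m)+(\{0\}\times\Z^m)\subset\R^d .
\]
It has time shifts in $L_{\alpha,\theta}$, frequency shifts in $\Z^d$, and covolume $\alpha$.

\begin{theorem}\label{thm:cover}
Let $n_1,\dots,n_r$ be the reduced denominators of those $\theta_i$ that are rational. Then
\[
 \G(\varphi_d,\Lambda_{\alpha,\theta})\text{ is a frame}
 \quad\Longleftrightarrow\quad \alpha<u(n_1,\dots,n_r).
\]
\end{theorem}

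\begin{examples}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If every $\theta_i$ is irrational, the condition is $\alpha<1$. No independence is needed; all $\theta_i$ may equal $\sqrt2$.
\item For pairwise coprime denominators, the condition is $\alpha<\prod_i(1-1/n_i)$.
\item The classes $0\bmod2$, $0\bmod3$, $1\bmod4$, $5\bmod6$, $7\bmod12$ cover $\Z$. Hence for $d=6$ and $\theta=(\frac12,\frac13,\frac14,\frac16,\frac1{12})$, no value of $\alpha$ gives a frame.
\end{enumerate}
\end{examples}

\begin{corollary}\label{cor:hard}
The following problem is coNP-hard: given $d$ and $M\in GL_d(\Q)$, with entries written in binary, decide whether $\G(\varphi_d,M\Z^d\times\Z^d)$ is a frame. It remains so for lattices that admit a Schwartz frame window.
\end{corollary}

Unless $\mathrm P=\mathrm{NP}$, a description of all Gaussian frame lattices in all dimensions therefore cannot be a condition that is checkable in polynomial time. We do not obtain a description for arbitrary lattices, and the following problem is not settled here.

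\begin{question}
Which pairs $(\cA,\cB)$ outside the range of Theorem~\ref{thm:gap} admit a Gaussian frame?
\end{question}

\subsection{Plan of the paper}

Section~\ref{sec:literature} compares these results with earlier work, and Section~\ref{sec:background} states the tools taken from the literature. Part~\ref{part:criterion} proves Theorem~\ref{thm:criterion}: Section~\ref{sec:fibres} reduces it to weighted planar systems, and Section~\ref{sec:density} computes their densities. Part~\ref{part:applications} contains the applications. Section~\ref{sec:models} constructs a model lattice for each pair $(\cA,\cB)$ in Theorem~\ref{thm:gap}, Section~\ref{sec:assembly} completes the proof of that theorem, and Section~\ref{sec:cover} treats covering systems.

\section{Earlier results}\label{sec:literature}

Pfander and Rashkov \cite{PR} and Gr\"ochenig \cite{Gro11} gave sufficient conditions and counterexamples for multivariate Gaussian frames by reduction to the one-variable theorem. Our proof of Theorem~\ref{thm:criterion} is a reduction of the same general kind, and the use of the Zak transform in critically sampled variables is standard. The additional point is that the reduction loses nothing if the resulting weights are retained. Gr\"ochenig and Lyubarskii \cite{GL} studied lattices with complex structure. Romero, Ulanovskii, and Zlotnikov \cite{RUZ} obtained bivariate frames from sampling on lines.

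Luef and Wang \cite{LW} related the problem to Seshadri constants and proved the frame property for transcendental lattices of covolume less than $d!/d^d$; see also \cite{LTW}. Lattices that meet a complex hyperplane in a lattice are of the opposite, highly structured kind. Gjertsen and Luef \cite{GjL} transported product Gaussians to symplectic images of product lattices. That construction gives a frame only if every planar factor has covolume less than one, so it does not reach Examples~\ref{ex:gap}.

For unrestricted regular windows, Enstad, Thiel, and Vilalta \cite{ETV} proved that $\Delta(\Lambda)\ge d$ is sufficient. De Dios Pont, Liehr, and Taylor \cite{DLT} found the underlying common-zero obstruction, and Caragea and Pfander \cite{CP} proved necessity. It is also observed in \cite{CP} that a finite linear combination of shifted Gaussians can serve as the window. Theorem~\ref{thm:gap} shows that, in its range, a single Gaussian suffices.

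When $R=1$, the Gaussian frame property means that a polarization of an abelian variety has no base points. For cyclic $\cA$ and $R=1$, Theorem~\ref{thm:gap} is the known fact that a general polarization of type $(1,\dots,1,N)$ is base point free exactly when $N>d$; see Debarre, Hulek, and Spandaw \cite{DHS}. Testing such statements on quotients of products of elliptic curves is a classical device, and Section~\ref{sec:models} adapts it to arbitrary $R$ and to two-generator groups. The parity obstruction of Proposition~\ref{prop:parity} is also classical; compare \cite{NR}. The graph reduction in Section~\ref{sec:cover} follows the NP-hardness proof for periodic scheduling of Bar-Noy, Bhatia, Naor, and Schieber \cite{BBNS}.

\section{Time--frequency background}\label{sec:background}

\subsection{Two external theorems}

The lower Beurling density of $S\subset\R^2$ is
\[
 D^-(S)=\liminf_{r\to\infty}\ \inf_{z\in\R^2}\frac{\#(S\cap B(z,r))}{\pi r^2}.
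\]

\begin{theorem}[Lyubarskii, Seip, Wallst\'en \cite{Lyu,Seip,SW}]\label{thm:LSW}
For a uniformly discrete set $S\subset\R^2$, the system $\G(\varphi,S)$ has a finite upper frame bound. It is a frame if and only if $D^-(S)>1$.
\end{theorem}

\begin{theorem}[Caragea--Pfander {\cite[Theorem~1.3]{CP}}]\label{thm:CP}
A symplectically rational lattice $\Lambda\subset\R^{2d}$ has a frame window in $S_0(\R^d)$ if and only if $\Delta(\Lambda)\ge d$. The same holds with $\Sch(\R^d)$ in place of $S_0(\R^d)$.
\end{theorem}

\subsection{Zak transforms}

The Zak transform extends to a unitary map from $L^2(\R^m)$ onto $L^2([0,1)^{2m})$; see \cite[Chapter~8]{Gro01}. Its definition gives
\begin{align}
 |Z(\pi(w)\psi)(x)|&=|Z\psi(x-w)|, &&w,x\in\R^{2m},\label{eq:zak-shift}\\
 Z(\pi(n,n')\psi)(u,\eta)&=e^{2\pi i(n'\cdot u-n\cdot\eta)}Z\psi(u,\eta),
 &&n,n'\in\Z^m.\label{eq:zak-char}
\end{align}
With the Riemann theta function $\Theta(\zeta,\Omega)=\sum_k e^{\pi ik\cdot\Omega k+2\pi ik\cdot\zeta}$, we have
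\begin{equation}\label{eq:zak-theta}
 Zg_\Omega(u,\eta)=e^{\pi iu\cdot\Omega u}\,\Theta(\eta-\Omega u,\Omega).
\end{equation}
In one variable the zero set of $\Theta(\cdot,i)$ is $\frac{1+i}2+\Z+i\Z$. Consequently,
\begin{equation}\label{eq:zero}
 |Z\varphi|\ \text{ vanishes on $\T^2$ precisely at }\ o=(\tfrac12,\tfrac12).
\end{equation}

Let $D=\diag(p_1/q_1,\dots,p_d/q_d)$, with positive fractions in lowest terms, and put $P=\diag(p_1,\dots,p_d)$. We use the Zibulski--Zeevi criterion \cite{ZZ} in the following form; the normalization is that of \cite[Section~4]{CP}.

\begin{proposition}\label{prop:ZZ}
For $g\in\Sch(\R^d)$, the system $\G(g,\Lambda_D)$ is a frame if and only if the matrix
\[
 \bigl(Zg(u-Dt,\ \eta+P^{-1}s)\bigr)_{s,t},
 \qquad s,t\in\Z^d,\quad 0\le s_i<p_i,\quad 0\le t_i<q_i,
\]
has full row rank for every $(u,\eta)\in\R^{2d}$.
\end{proposition}

\subsection{Symplectic equivalence}

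Two lattices are \emph{symplectically equivalent} if one is the image of the other under a symplectic matrix $S$. The associated metaplectic operator carries frame windows for $\Lambda$ to frame windows for $S\Lambda$. It maps $g_\Omega$ to a nonzero multiple of $g_{\Omega'}$, where $\Omega\mapsto\Omega'$ is a biholomorphism of $\HH_d$. See \cite[Section~9.4]{Gro01} and \cite[Chapter~4]{Fol}. The next lemma is a standard consequence of the normal form for alternating matrices.

\begin{lemma}\label{lem:invariants}
Every symplectically rational lattice $\Lambda\subset\R^{2d}$ is symplectically equivalent to some $\Lambda_D$ with $p_i\mid p_{i+1}$ and $q_{i+1}\mid q_i$ for all $i<d$. Formula \eqref{eq:groups} holds with
\[
 \cA=\bigoplus_i\Z/q_i,\qquad \cB=\bigoplus_i\Z/p_i .
\]
For fixed $d$, the pair $(\cA,\cB)$ determines $\Lambda$ up to symplectic equivalence.
\end{lemma}

\begin{proof}
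Let $h=[\Lambda:\Lint]$. Then $h\sigma$ is a nondegenerate integral alternating form on $\Lambda$. By the skew normal form \cite[Chapter~IV]{New}, there is a basis $e_1,\dots,e_d,f_1,\dots,f_d$ of $\Lambda$ with
\[
 \sigma(e_i,e_j)=\sigma(f_i,f_j)=0,\qquad \sigma(e_i,f_j)=r_i\delta_{ij},
\]
where the $r_i$ are positive rationals and each $r_{i+1}/r_i$ is an integer. Writing $r_i=p_i/q_i$ in lowest terms gives the stated divisibilities. The natural basis of $\Lambda_D$ has the same pairings, so the linear map between the two bases is symplectic.

Now $\Lambda_D^\circ=\Z^d\times D^{-1}\Z^d$, and its intersection with $\Lambda_D$ is $\prod_ip_i\Z\times\prod_iq_i\Z$. This gives \eqref{eq:groups}. By the divisibilities, the $q_i$ and the $p_i$ are the invariant factors of $\cA$ and $\cB$, completed with ones to lists of length $d$. Hence these groups determine $D$.
\end{proof}

\part{The frame criterion}\label{part:criterion}

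In this part $\Lambda$ satisfies \eqref{eq:class}, and the notation is that of Subsection~\ref{ss:criterion}.

\section{Reduction to weighted planar systems}\label{sec:fibres}

The Zak transform in the last $m$ variables diagonalizes the shifts by $\{0\}\times\Z^{2m}$. What remains is the family of quadratic forms
\[
 Q_x(h)=\sum_{\lambda\in\Gamma}W(x-\vartheta(\lambda))\,|\ip{h}{\pi(\lambda)\varphi}|^2,
 \qquad x\in X,\quad h\in L^2(\R).
\]
Let $B$ be an upper frame bound of $\G(\varphi,\Gamma)$. Then $Q_x(h)\le B\|W\|_\infty\|h\|_2^2$, and $Q_x(h)$ is continuous in $x$ by dominated convergence.

\begin{lemma}\label{lem:fibres}
The system $\G(\varphi\otimes\psi,\Lambda)$ is a frame if and only if there is $A>0$ such that $Q_x(h)\ge A\|h\|_2^2$ for all $x\in X$ and $h\in L^2(\R)$.
\end{lemma}

\begin{proof}
Put $I=[0,1)^{2m}$. The partial Zak transform is a unitary map $f\mapsto(F_x)_{x\in I}$ from $L^2(\R^d)$ onto $L^2(I;L^2(\R))$.

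Fix $(\lambda,w)\in\Lambda$. For $n\in\Z^{2m}$, the operator $\pi(w+n)$ is a unimodular multiple of $\pi(n)\pi(w)$. By \eqref{eq:zak-char}, the numbers $\ip{f}{\pi(\lambda)\varphi\otimes\pi(w+n)\psi}$ are therefore, up to unimodular factors, the Fourier coefficients of the square integrable function
\[
 x\longmapsto\ip{F_x}{\pi(\lambda)\varphi}\,\overline{Z(\pi(w)\psi)(x)} .
\]
Parseval's identity and \eqref{eq:zak-shift} give
\[
 \sum_{n\in\Z^{2m}}|\ip{f}{\pi(\lambda)\varphi\otimes\pi(w+n)\psi}|^2
 =\int_I|Z\psi(x-w)|^2\,|\ip{F_x}{\pi(\lambda)\varphi}|^2\,dx .
\]
For fixed $\lambda$, the possible classes of $w$ in $\T^{2m}$ form the coset $\vartheta(\lambda)$ of $G$. Summing over this coset and then over $\lambda$, we obtain
\begin{equation}\label{eq:fibres}
 \sum_{z\in\Lambda}|\ip{f}{\pi(z)(\varphi\otimes\psi)}|^2=\int_IQ_x(F_x)\,dx .
\end{equation}

The upper frame inequality follows, and a uniform lower bound for $Q_x$ gives the lower frame inequality. Conversely, suppose that $A$ is a lower frame bound. Taking $F_x=\mathbf 1_E(x)h$ in \eqref{eq:fibres} gives $\int_EQ_x(h)\,dx\ge A|E|\,\|h\|_2^2$ for every measurable $E\subset I$. By continuity, $Q_x(h)\ge A\|h\|_2^2$ for every $x$.
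\end{proof}

\section{The density of the nonzero weights}\label{sec:density}

The weights in $Q_x$ may be arbitrarily small without vanishing. We compare $Q_x$ with the unweighted system on the set where they exceed a fixed level, and compute its density by equidistribution.

\begin{lemma}\label{lem:equi}
For $\chi\in C(X)$ and $x\in X$,
\[
 \lim_{r\to\infty}\frac1{\pi r^2}\sum_{\lambda\in\Gamma\cap B(z,r)}\chi(x-\vartheta(\lambda))
 =\frac1\alpha\int_K\chi(x-\kappa)\,d\mu_K(\kappa),
\]
uniformly in $z\in\R^2$.
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $\chi$ is a character. If it is trivial on $K$, the claim follows from $\#(\Gamma\cap B(z,r))=\pi r^2/\alpha+O(r)$. Otherwise the integral is zero, and $\chi(\vartheta(\lambda_0))\ne1$ for some $\lambda_0\in\Gamma$. Translating the summation set by $\lambda_0$ multiplies the sum by $\overline{\chi(\vartheta(\lambda_0))}$ and changes only $O(r)$ of its terms. So the sum is $O(r)$, uniformly in $z$.
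\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Step 1: necessity.}
Suppose that the system is a frame, and take $A$ from Lemma~\ref{lem:fibres}. Choose $x$ attaining the minimum in \eqref{eq:rho}. Put
\[
 \varepsilon=\frac{A}{2B},\qquad
 S=\{\lambda\in\Gamma:W(x-\vartheta(\lambda))\ge\varepsilon\}.
\]
The points outside $S$ contribute at most $\varepsilon B\|h\|_2^2$ to $Q_x(h)$. Hence
\[
 \|W\|_\infty\sum_{\lambda\in S}|\ip{h}{\pi(\lambda)\varphi}|^2\ge\frac A2\|h\|_2^2,
\]
and Theorem~\ref{thm:LSW} gives $D^-(S)>1$. The continuous function $\chi=\min\{1,W/\varepsilon\}$ satisfies
\[
 \mathbf 1_{\{W\ge\varepsilon\}}\le\chi\le\mathbf 1_{\{W>0\}} .
\]
By Lemma~\ref{lem:equi}, $D^-(S)\le\rho/\alpha$. Thus $\alpha<\rho$.

\medskip\noindent\emph{Step 2: sufficiency at one point of $X$.}
Suppose that $\alpha<\rho$, and fix $x\in X$. As $\varepsilon\downarrow0$, the continuous functions
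\[
 \chi_\varepsilon=\min\bigl\{1,\max\{W/\varepsilon-1,0\}\bigr\}
\]
increase to $\mathbf 1_{\{W>0\}}$. By monotone convergence there is $\varepsilon_x>0$ with
\[
 \int_K\chi_{\varepsilon_x}(x-\kappa)\,d\mu_K(\kappa)>\alpha .
\]
Since $\chi_\varepsilon\le\mathbf 1_{\{W>\varepsilon\}}$, Lemma~\ref{lem:equi} shows that
\[
 S_x=\{\lambda\in\Gamma:W(x-\vartheta(\lambda))>\varepsilon_x\}
\]
has lower density greater than one. By Theorem~\ref{thm:LSW}, $\G(\varphi,S_x)$ has a lower frame bound $A_x>0$.

\medskip\noindent\emph{Step 3: uniformity.}
The function $W$ is uniformly continuous. So $x$ has a neighborhood $U_x$ such that $W(x'-\vartheta(\lambda))>\varepsilon_x/2$ for all $x'\in U_x$ and all $\lambda\in S_x$. It follows that
\[
 Q_{x'}(h)\ge\tfrac12\varepsilon_xA_x\|h\|_2^2,\qquad x'\in U_x .
\]
Finitely many of these neighborhoods cover $X$, and Lemma~\ref{lem:fibres} completes the proof.
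\end{proof}

\part{Rational lattices and covering systems}\label{part:applications}

We now apply the criterion with $\psi=\varphi_m$, to lattices for which $G$ is trivial. Pair each time coordinate with its frequency coordinate, so that $X=(\T^2)^m$. By \eqref{eq:zero},
\begin{equation}\label{eq:Wzero}
 W(x_1,\dots,x_m)=0\quad\Longleftrightarrow\quad x_i=o\ \text{ for some }i .
\end{equation}

\section{Model lattices with prescribed invariants}\label{sec:models}

Our aim is a lattice for which $K$ has $N$ elements and each of the $m=d-1$ conditions in \eqref{eq:Wzero} removes at most one of them. The inequality $R/N<(N-m)/N$ is then exactly $N-R\ge d$. The integers in the following lemma ensure that the lattice also has the required groups.

\begin{lemma}\label{lem:integers}
Let $a,R,m$ be positive integers, with $\gcd(a,R)=1$ if $m=1$. There are integers $c_1,\dots,c_m$ such that
\[
 \sum_{i=1}^mc_i=-R,\qquad \gcd(c_m,a)=1,\qquad
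 \sum_{i=1}^m\gcd(c_i,a)\le
 \begin{cases}m,&a\text{ odd},\\ m+1,&a\text{ even}.\end{cases}
\]
\end{lemma}

\begin{proof}
For $m=1$ take $c_1=-R$. Let $m\ge2$. We first prescribe residues with sum $-R$.

Modulo an odd prime dividing $a$, let the first $m-2$ residues be $1$. Choose the next residue so that both it and the remaining one are nonzero. At most two values are forbidden, so this is possible.

If $a$ is even, we also prescribe residues modulo $4$. When $m+R$ is even, take the first $m-1$ residues to be $1$; the last is $-R-m+1$, which is odd. When $m+R$ is odd, take the first to be $2$ and the next $m-2$ to be $1$; the last is $-R-m$, which is odd.

Choose $c_1,\dots,c_{m-1}$ with all these residues by the Chinese remainder theorem, and put $c_m=-R-\sum_{i<m}c_i$. Then every $\gcd(c_i,a)$ equals $1$, except that $\gcd(c_1,a)=2$ when $a$ is even and $m+R$ is odd.
\end{proof}

\begin{proposition}\label{prop:model}
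Let $a,R,m$ and $c_1,\dots,c_m$ be as in Lemma~\ref{lem:integers}. Let $a'$ be a positive integer and put $N=aa'$. In $\R^2\times(\R^2)^m$, define
\begin{align*}
 e&=\bigl((R/N,0),\,(c_1/a,0),\dots,(c_m/a,0)\bigr),\\
 f&=\bigl((0,1),\,(0,1/a'),\dots,(0,1/a')\bigr),\\
 \Lambda&=\Z e+\Z f+(\{0\}\times\Z^{2m}).
\end{align*}
Then $\Lambda$ is symplectically rational, with $\cA\cong\Z/a\times\Z/a'$ and $\cB\cong\Z/R$. If
\begin{equation}\label{eq:count}
 N-R>\sum_{i=1}^m\gcd(c_i,a),
\end{equation}
then $\G(\varphi_d,\Lambda)$ is a frame.
\end{proposition}

\begin{proof}
\emph{Step 1: the group $\cA$.}
We have $\sigma(e,f)=(R+\sum_ic_i)/N=0$. Every $z\in\Lambda$ has a unique expression
\[
 z=ke+lf+\bigl((0,0),(n_1,n_1'),\dots,(n_m,n_m')\bigr)
\]
with integer coefficients. It pairs integrally with $\{0\}\times\Z^{2m}$ exactly when $l/a'$ and all $kc_i/a$ are integers. Since $\gcd(c_m,a)=1$, this means $a\mid k$ and $a'\mid l$. Moreover,
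\[
 \sigma(z,e)=-\frac1a\sum_ic_in_i',\qquad \sigma(z,f)=\frac1{a'}\sum_in_i .
\]
So $\Lint$ is the kernel of the homomorphism
\[
 z\longmapsto\Bigl(k\bmod a,\ \ l\bmod a',\ \ \sum_ic_in_i'\bmod a,\ \ \sum_in_i\bmod a'\Bigr).
\]
This map is onto $(\Z/a\times\Z/a')^2$, again because $\gcd(c_m,a)=1$. Hence $\Lambda$ is symplectically rational and $\cA\cong\Z/a\times\Z/a'$.

\medskip\noindent\emph{Step 2: the group $\cB$.}
The covolume of $\Lambda$ is $R/N$ and $|\cA|=N$, so $|\cB|=R$. The elements of $\Lambda$ with $a\mid k$ and $a'\mid l$ form the lattice
\[
 \Lambda_0=\Gamma_0\times\Z^{2m},\qquad \Gamma_0=(R/a')\Z\times a'\Z .
\]
Its adjoint is $\Lambda_0^\circ=R^{-1}\Gamma_0\times\Z^{2m}$. From $\Lint\subset\Lambda_0\subset\Lambda$ we get $\Lambda^\circ\subset\Lambda_0^\circ$ and $\Lambda^\circ\cap\Lambda_0=\Lint$. Therefore $\Lambda^\circ/\Lint$ embeds in $\Lambda_0^\circ/\Lambda_0\cong(\Z/R)^2$. Both groups have order $R^2$, so $\cB\cong\Z/R$.

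\medskip\noindent\emph{Step 3: the frame property.}
Here $G$ is trivial, $\Gamma=(R/N)\Z\times\Z$, and $\alpha=R/N$. The map
\[
 (k,l)\longmapsto\bigl((kc_i/a,\ l/a')\bigr)_{i=1}^m
\]
is an isomorphism from $\Z/a\times\Z/a'$ onto $K$. The projection of $K$ to the $i$th factor $\T^2$ has a kernel of order $\gcd(c_i,a)$. Thus, for each $x\in X$, the equation $x_i-\kappa_i=o$ has at most $\gcd(c_i,a)$ solutions $\kappa\in K$. By \eqref{eq:Wzero} and \eqref{eq:count},
\[
 \rho\ge1-\frac1N\sum_{i=1}^m\gcd(c_i,a)>\frac RN=\alpha .
\]
Theorem~\ref{thm:criterion} now applies.
\end{proof}

\section{Completion of the index gap theorem}\label{sec:assembly}

\subsection{From one Gaussian to almost all}

\begin{lemma}\label{lem:analytic}
For a symplectically rational lattice $\Lambda$, the set
\[
 E_\Lambda=\{\Omega\in\HH_d:\G(g_\Omega,\Lambda)\text{ is not a frame}\}
\]
is a closed complex analytic subset of $\HH_d$.
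\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariants} and metaplectic covariance, we may take $\Lambda=\Lambda_D$. For fixed $\Omega$, the map $(u,\eta)\mapsto\zeta=\eta-\Omega u$ is a bijection from $\R^{2d}$ onto $\C^d$. By \eqref{eq:zak-theta}, the matrix in Proposition~\ref{prop:ZZ} differs only by nonzero column factors from
\[
 \mathcal M(\zeta,\Omega)=\bigl(\Theta(\zeta+\Omega Dt+P^{-1}s,\ \Omega)\bigr)_{s,t}.
\]
This matrix is holomorphic in $(\zeta,\Omega)$. Let $n\in\Z^d$. Replacing $\zeta$ by $\zeta+n$ leaves it unchanged. Replacing $\zeta$ by $\zeta+\Omega n$ multiplies the $(s,t)$ entry by
\[
 e^{-\pi in\cdot\Omega n-2\pi in\cdot\zeta}\;e^{-2\pi in\cdot P^{-1}s}\;e^{-2\pi in\cdot\Omega Dt},
\]
which is a product of nonzero row and column factors.

The condition $\operatorname{rank}\mathcal M<R$ therefore defines a closed analytic subset of the family of tori $\C^d/(\Z^d+\Omega\Z^d)$ over $\HH_d$. The projection of this family to $\HH_d$ is proper and holomorphic, and it maps that subset onto $E_\Lambda$. The claim follows from Remmert's proper mapping theorem \cite{Rem}.
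\end{proof}

\subsection{Proof of the equivalences}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are immediate, and (c)$\Rightarrow$(d) is Theorem~\ref{thm:CP}. Lemma~\ref{lem:analytic} gives (b)$\Rightarrow$(a).

Assume (d), and put $m=d-1$. If $d=2$, then $a=q_2$ in Lemma~\ref{lem:invariants}. It divides both $q_1$ and $q_2$, so it is coprime to $R=p_1p_2$. Thus Lemma~\ref{lem:integers} applies for every $d\ge2$.

If $a$ is odd, then $N-R\ge d>m$. If $a$ is even, the extra hypothesis gives $N-R\ge d+1>m+1$. In both cases \eqref{eq:count} holds. Proposition~\ref{prop:model} provides a lattice with the same groups $\cA$ and $\cB$ as $\Lambda$, over which $\varphi_d$ generates a frame. By Lemma~\ref{lem:invariants}, that lattice is symplectically equivalent to $\Lambda$. Metaplectic covariance gives (b).

For the last assertion, a proper analytic subset of the connected manifold $\HH_d$ lies locally in the zero set of a nonzero holomorphic function. Near a point $iY$, the restriction of such a function to the purely imaginary matrices is a nonzero real analytic function. Its zero set has measure zero.
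\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
In (i), $\cA=\Z/q$ and $\cB=\Z/p$, so $a=1$. In (ii), $\cB$ is cyclic because its order is squarefree. Each primary part of $\cA$ is generated by at most two elements, and its $2$-part is cyclic. Hence $\cA\cong\Z/a\times\Z/a'$ with $a\mid a'$ and $a$ odd.
\end{proof}

\subsection{A parity obstruction}

\begin{proposition}\label{prop:parity}
For $D=\diag(1/2,1/2,1)$, no even $g\in\Sch(\R^3)$ generates a frame over $\Lambda_D$.
\end{proposition}

\begin{proof}
Let $u=\eta=(0,0,\frac12)$, and let $v=u-Dt$ with $t\in\{0,1\}^2\times\{0\}$. Then $2v$ and $2\eta$ lie in $\Z^3$, and $2v\cdot\eta=\frac12$. Evenness and quasiperiodicity give
\[
 Zg(v,\eta)=Zg(-v,-\eta)=e^{-2\pi i\,2v\cdot\eta}Zg(v,\eta)=-Zg(v,\eta).
\]
So all four entries of the matrix in Proposition~\ref{prop:ZZ} vanish at $(u,\eta)$.
\end{proof}

\section{Covering systems and computational hardness}\label{sec:cover}

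\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The lattice $\Lambda_{\alpha,\theta}$ satisfies \eqref{eq:class}, with $G$ trivial, $\Gamma=\alpha\Z\times\Z$, and
\[
 \vartheta(\alpha k,l)=\bigl((k\theta_i,0)\bigr)_{i=1}^m .
\]
By \eqref{eq:Wzero}, $1-\rho$ is the maximum over $x$ of the measure of $\bigcup_iE_i(x_i)$, where
\[
 E_i(x_i)=\{\kappa\in K:\kappa_i=x_i-o\}.
\]

If $\theta_i$ is irrational, the $i$th projection sends $\mu_K$ to the Haar measure of $\T\times\{0\}$. So $E_i(x_i)$ is a null set.

Number the rational coordinates $1,\dots,r$, and let $n$ be the least common multiple of $n_1,\dots,n_r$. The projection of $K$ to these coordinates is a cyclic group parametrized by $k\bmod n$, and $\mu_K$ projects to its uniform measure. For $i\le r$, the set $E_i(x_i)$ is either empty or defined by one congruence $k\equiv s_i\pmod{n_i}$. Every residue $s_i$ occurs, namely for $x_i=o+(s_i\theta_i,0)$, and the $x_i$ can be chosen independently. Hence $\rho=u(n_1,\dots,n_r)$, and Theorem~\ref{thm:criterion} gives the result.
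\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
We reduce from graph $3$-colorability, which is NP-complete \cite{GJS}. Let a graph on the vertices $1,\dots,m$ be given, with $m\ge2$.

\medskip\noindent\emph{Step 1: the lattice.}
Choose distinct primes larger than $\max\{m,3\}$: one prime $\ell_i$ for each vertex, and one prime $\ell_{ij}=\ell_{ji}$ for each pair of distinct nonadjacent vertices. Put
\[
 n_i=3\ell_i\prod_{\substack{j\ne i\\ j\text{ not adjacent to }i}}\ell_{ij},
 \qquad \theta_i=\frac1{n_i},\qquad \alpha=1-\sum_{i=1}^m\frac1{n_i}.
\]
Then $2/3<\alpha<1$. Only $O(m^2)$ primes are needed, so a basis matrix of $L_{\alpha,\theta}$ can be computed in polynomial time.

The union bound gives $u(n_1,\dots,n_m)\ge\alpha$. Two residue classes that meet do so in a set of positive density. Hence equality holds exactly when the classes $s_i+n_i\Z$ can be chosen pairwise disjoint. By Theorem~\ref{thm:cover}, this is exactly when $\G(\varphi_d,\Lambda_{\alpha,\theta})$ is not a frame.

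\medskip\noindent\emph{Step 2: disjoint classes and colorings.}
Two classes are disjoint if and only if $s_i\not\equiv s_j$ modulo $\gcd(n_i,n_j)$. This greatest common divisor is $3$ for adjacent vertices and $3\ell_{ij}$ for nonadjacent vertices. Thus pairwise disjoint classes give a proper coloring $i\mapsto s_i\bmod3$.

Conversely, given a proper coloring, prescribe $s_i\bmod3$ by the color of $i$. For nonadjacent $i<j$, prescribe $s_i\equiv0$ and $s_j\equiv1$ modulo $\ell_{ij}$. The Chinese remainder theorem supplies such $s_i$, and the resulting classes are pairwise disjoint. So the system is a frame if and only if the graph is not $3$-colorable.

\medskip\noindent\emph{Step 3: existence of a Schwartz window.}
Write $L=L_{\alpha,\theta}$, let $L^*$ be its dual lattice, and let $n$ be the least common multiple of the $n_i$. Since $n\alpha\in\Z$, we have $[L:L\cap\Z^d]=n$. For $\Lambda=L\times\Z^d$,
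\[
 \Lint=(L\cap\Z^d)\times(\Z^d\cap L^*),\qquad
 [\Z^d:\Z^d\cap L^*]=[\Z^d+L:\Z^d]=n .
\]
Therefore $N=n$. Each $n/n_i$ is divisible by $\ell_j$ for $j\ne i$, so
\[
 \Delta(\Lambda)=n(1-\alpha)=\sum_{i=1}^m\frac n{n_i}\ge2m\ge d .
\]
By Theorem~\ref{thm:CP}, every lattice produced by the reduction has a Schwartz frame window.
\end{proof}

\end{document}
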